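\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Irred}{\operatorname{Irred}}
\newcommand{\red}{{\operatorname{red}}}

\title[Kernel projections over coamenable quantum groups]{Algebraic bounds for kernel projections over coamenable quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 43A07, 46L67}
\keywords{Quantum groups, amenability, L{\"u}ck approximation, Ore rings}

\begin{document}

\begin{abstract}
We give a short proof of the approximation theorem of Kyed and Thom for coamenable compact quantum groups of Kac type, and of their theorems on zero-divisors and Ore localization. All three follow from one inequality: the kernel projection of a matrix over the Hopf algebra lies, in all representations at once, between two matrices over the Hopf algebra whose Haar traces are almost equal.
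\end{abstract}

\maketitle

\section{Preliminaries on coamenable quantum groups}\label{pre-section}

Let $\GG$ be a compact quantum group of Kac type, so that its Haar state $h$ is a trace. We write $\Pol(\GG)$ for its Hopf $*$-algebra and $\lambda$ for the GNS representation on $L^2(\GG)\supseteq\Pol(\GG)$. The norm closure and the weak closure of $\lambda(\Pol(\GG))$ are $C(\GG)_\red$ and $L^\infty(\GG)$. The formula $h_n(x)=\sum_j h(x_{jj})$ defines a faithful trace on $\MM_n(L^\infty(\GG))$. One calls $\GG$ \emph{coamenable} when the counit $\varepsilon$ is the restriction of a character of $C(\GG)_\red$ \cite{BMT}.

Apart from these definitions we need only Peter--Weyl theory \cite{Wor,NT}. Let $u^\alpha\in\MM_{n_\alpha}(\Pol(\GG))$, $\alpha\in\Irred(\GG)$, be unitary representatives of the irreducible corepresentations. Every finite dimensional corepresentation is equivalent to a direct sum of these, and the elements $\sqrt{n_\alpha}\,u^\alpha_{kl}$ form a linear basis of $\Pol(\GG)$ which is orthonormal in $L^2(\GG)$. In particular the characters $\chi_\alpha=\sum_k u^\alpha_{kk}$ are orthonormal. For finite $F\subseteq\Irred(\GG)$ put
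\[
W_F=\operatorname{span}\{u^\alpha_{kl}\mid\alpha\in F\},\qquad |F|=\dim_\CC W_F=\sum_{\alpha\in F}n_\alpha^2 .
\]

Our purpose is to simplify the proof of the approximation theorem of Kyed and Thom \cite[Theorem 4.3]{KT}, which is Theorem \ref{approx-thm} below. The two ring-theoretic theorems of \cite{KT} come out of the same argument. Coamenability enters through the following form of F{\o}lner's condition, due to Kyed \cite{Kyed}, who built on work of Hiai and Izumi \cite{HI}. It is quoted without proof in \cite{KT}. We prove it directly, so that the whole argument starts from the definitions.

\begin{lem}[\cite{Kyed}]\label{folner}
Let $\GG$ be coamenable, let $X\subseteq\Pol(\GG)$ be finite and let $\delta>0$. There are finite non-empty sets $F\subseteq E\subseteq\Irred(\GG)$ with $XW_F\subseteq W_E$ and $|E|<(1+\delta)|F|$.
\end{lem}

\begin{proof}
Choose a finite dimensional unitary corepresentation $v$ which contains the trivial one and has $X$ in the span of its coefficients. Then $u=v\otimes\bar v$ has the same two properties, and its character $\chi=\chi_v\chi_v^*$ is positive. Let $d$ be the size of $u$, and let $N_{\alpha\beta}=\langle\chi\chi_\alpha,\chi_\beta\rangle$ be the multiplicity of $u^\beta$ in $u\otimes u^\alpha$. Then
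\[
N_{\alpha\beta}=N_{\beta\alpha},\qquad N_{\alpha\alpha}\geq1,\qquad \sum_\beta N_{\alpha\beta}n_\beta=dn_\alpha .
\]
Call $\alpha$ and $\beta$ neighbours if $N_{\alpha\beta}\geq 1$; in that case $n_\beta\leq dn_\alpha$. We have $XW_F\subseteq W_E$ whenever $E$ contains all neighbours of elements of $F$.

Since $0\leq\chi\leq d$ and $\varepsilon(\chi)=d$, coamenability makes $d$ the largest point in the spectrum of $\lambda(\chi)$. As $h$ is faithful, this spectrum is the support of the distribution of $\chi$. The unit vector $\xi=\chi^k/\|\chi^k\|_2$ therefore satisfies
\[
\langle\chi\xi,\xi\rangle=h(\chi^{2k+1})/h(\chi^{2k})\longrightarrow d\qquad(k\to\infty).
\]
Write $\xi=\sum_\alpha f(\alpha)n_\alpha\chi_\alpha$, and let $g(\beta)$ be the maximum of $f$ over the neighbours of $\beta$. Both functions have finite support and $0\leq f\leq g$. In the $\ell^2$-norm with weights $n_\alpha^2$ we have $\|f\|=1$ and
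\[
\|g-f\|^2\leq d\sum_{\alpha,\beta}N_{\alpha\beta}n_\alpha n_\beta\big(f(\alpha)-f(\beta)\big)^2=2d\big(d-\langle\chi\xi,\xi\rangle\big).
\]
For the inequality, keep for each $\beta$ only a neighbour $\alpha$ with $f(\alpha)=g(\beta)$; for the equality, expand the square. Thus for large $k$ the sets $F_t=\{f^2>t\}$ and $E_t=\{g^2>t\}$ satisfy
\[
\int_0^\infty|E_t|\,dt=\|g\|^2<1+\delta=(1+\delta)\int_0^\infty|F_t|\,dt .
\]
Hence $|E_t|<(1+\delta)|F_t|$ for some $t>0$. Then $F_t$ is non-empty, and $E_t\supseteq F_t$ is the set of neighbours of its elements.
\end{proof}

\begin{rem}
The spectral statement about $\chi$ is the easy half of the quantum Kesten criterion \cite{Ban}. The rest is the level set argument of Namioka \cite{Nam}, used as in the discrete Cheeger inequalities \cite{Dod,BHT}.
\end{rem}

\section{A matrix valued dimension function}\label{dim-section}

We regard elements $x\in\Pol(\GG)^n$ as columns, so that $xx^*\in\MM_n(\Pol(\GG))$. Given a finite non-empty set $E\subseteq\Irred(\GG)$ and a linear subspace $V\subseteq W_E^n$ with orthonormal basis $x_1,\dots,x_m$, define
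\[
D_E(V)=\frac1{|E|}\sum_{r=1}^m x_rx_r^*\ \in\ \MM_n(\Pol(\GG)).
\]
Two orthonormal bases differ by a scalar unitary matrix and so give the same sum. By a \emph{representation} we mean a unital $*$-homomorphism $\sigma\colon\Pol(\GG)\to B(H)$, where $H$ is a Hilbert space. It is applied entrywise to matrices.

\begin{prop}\label{dim-prop}
We have $h_n(D_E(V))=|E|^{-1}\dim_\CC V$, and $0\leq\sigma(D_E(V))\leq1$ in every representation $\sigma$.
\end{prop}

\begin{proof}
The first claim holds because $h_n(xx^*)=\|x\|_2^2$, and positivity is clear. Unitarity of $u^\alpha$ gives $\sum_{k,l}n_\alpha u^\alpha_{kl}(u^\alpha_{kl})^*=n_\alpha^2 1$. Computing with the Peter--Weyl basis in each of the $n$ coordinates, we get $D_E(W_E^n)=1$. So $1-D_E(V)=D_E(W_E^n\ominus V)$ is positive in $\sigma$ as well.
\end{proof}

For $T\in\MM_n(\Pol(\GG))$ let $p_\sigma(T)\in\MM_n(\sigma(\Pol(\GG))'')$ denote the orthogonal projection onto the kernel of $\sigma(T)\colon H^n\to H^n$. The point of the next theorem is that $a$ and $b$ do not depend on $\sigma$.

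\begin{thm}\label{bounds}
Let $\GG$ be coamenable, $T\in\MM_n(\Pol(\GG))$ and $\delta>0$. There are self-adjoint $a,b\in\MM_n(\Pol(\GG))$ with $Ta=0$ and $h_n(b-a)<n\delta$ such that
\begin{equation}\label{squeeze}
\sigma(a)\leq p_\sigma(T)\leq\sigma(b)\qquad\text{for every representation }\sigma.
\end{equation}
\end{thm}

\begin{proof}
Apply Lemma \ref{folner} to the entries of $T^*T$. Let $K$ be the kernel and $R$ the range of the linear map $T^*T\colon W_F^n\to W_E^n$, and put
\[
a=D_E(K),\qquad b=1-D_E(R).
\]
Since $\dim_\CC K+\dim_\CC R=n|F|$, we have $h_n(b-a)=n-n|F|/|E|<n\delta$.

For $x\in K$ we have $\|Tx\|_2^2=\langle T^*Tx,x\rangle=0$. Hence $Ta=0$, and $\sigma(a)$ takes values in $\ker\sigma(T)$. On the other hand $D_E(R)\in T^*\MM_n(\Pol(\GG))$, so $\sigma(D_E(R))$ takes values in $(\ker\sigma(T))^\perp$. Both operators are positive contractions by Proposition \ref{dim-prop}. A positive contraction $c$ with values in the range of a projection $q$ satisfies $c=qcq\leq q$. Therefore $\sigma(a)\leq p_\sigma(T)$ and $1-\sigma(b)\leq1-p_\sigma(T)$.
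\end{proof}

\begin{rem}
The number $h_n(D_E(V))$ is the relative dimension of $V$. It was used for groups by Eckmann \cite{Eck} and Elek \cite{Elek-zd}, for quantum groups in \cite{KT}, and for subalgebras of finite von Neumann algebras by Alekseev and Kyed \cite{AK}. Counting kernel and range on a F{\o}lner set is an idea from these papers. What we change is that the dimension is kept as an element of $\MM_n(\Pol(\GG))$, which can be inserted into any representation. The identity $D_E(W_E^n)=1$ is a form of the classical addition theorem for spherical harmonics. Forming sums of hermitian squares over a F{\o}lner set is also a classical device, modelled on the Fej{\'e}r kernel.
\end{rem}

\section{Zero-divisors and the Ore condition}

Elek \cite{Elek-zd} showed that an element of the group algebra of an amenable group which annihilates a non-zero $\ell^2$-vector is already a zero-divisor in the group algebra. The quantum version is \cite[Theorem 3.1]{KT}. We state it for matrices, a form which is also known \cite{Kyed,AK}.

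\begin{thm}\label{zd-thm}
Let $\GG$ be coamenable and of Kac type. If left multiplication by $T\in\MM_n(\Pol(\GG))$ is injective on $\Pol(\GG)^n$, then it is injective on $L^2(\GG)^n$. The same holds for right multiplication on rows.
\end{thm}

\begin{proof}
In Theorem \ref{bounds} the equation $Ta=0$ forces $a=0$, so $h_n(p_\lambda(T))\leq h_n(b)<n\delta$. As $\delta$ is arbitrary and $h_n$ is faithful, $p_\lambda(T)=0$. The involution extends isometrically to $L^2(\GG)$ and turns right multiplication by $T$ into left multiplication by $T^*$, which gives the second claim.
\end{proof}

Since $L^\infty(\GG)\subseteq L^2(\GG)$, a non-zero-divisor of $\Pol(\GG)$ is thus a non-zero-divisor of $L^\infty(\GG)$. The next result is \cite[Theorem 3.4]{KT}. There it is proved by a separate dimension count, which goes back to Tamari \cite{Tam}.

\begin{thm}\label{ore-thm}
Let $\GG$ be coamenable and of Kac type, and suppose that $\Pol(\GG)$ is a domain. Then it is a right Ore domain: for $r,s\in\Pol(\GG)$ with $s\neq0$ there are $t,y\in\Pol(\GG)$ with $t\neq0$ and $rt=sy$. Its skew field of fractions embeds into the algebra of operators affiliated with $L^\infty(\GG)$.
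\end{thm}

\begin{proof}
Put $T=\left(\begin{smallmatrix}r&-s\\0&0\end{smallmatrix}\right)$. The range of $\lambda(T)$ is not dense. If $\lambda(T)$ were injective, its polar part would be a non-unitary isometry in the finite von Neumann algebra $\MM_2(L^\infty(\GG))$. So Theorem \ref{zd-thm} gives a pair $(t,y)\neq(0,0)$ in $\Pol(\GG)^2$ with $rt=sy$, and $t\neq0$ because $s$ is not a zero-divisor.

For $s\neq0$, Theorem \ref{zd-thm} shows that $\lambda(s)$ and $\lambda(s)^*$ are injective. Hence $\lambda(s)$ has a closed, densely defined inverse, which is affiliated with $L^\infty(\GG)$. A unital homomorphism on a right Ore domain which makes all non-zero elements invertible extends to the skew field of fractions \cite[\S10]{Lam}. The extension of $\lambda$ is injective, since a skew field has no non-trivial ideals.
\end{proof}

\section{The approximation theorem}

L{\"u}ck's approximation conjecture \cite{Luck} concerns the Murray--von Neumann dimension of the kernel of a matrix over a group algebra. It predicts that this number is the limit of the corresponding dimensions over the quotients by a directed family of normal subgroups with trivial intersection. For complex coefficients, the case of torsion free elementary amenable groups is in \cite{DLMSY}, and the case of all amenable groups is due to Elek \cite{Elek-approx}. Pape \cite{Pape} found a short proof of Elek's theorem, which Kyed and Thom adapted to the following setting.

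Let $(\GG_i)_{i\in I}$ be a projective system of quantum subgroups of $\GG$. Thus $I$ is directed, and there are surjective Hopf $*$-algebra homomorphisms $\pi_i\colon\Pol(\GG)\to\Pol(\GG_i)$ and, for $i\leq j$, $\pi_{ij}\colon\Pol(\GG_j)\to\Pol(\GG_i)$ with $\pi_i=\pi_{ij}\pi_j$. (These are the restrictions of the maps between universal $C^*$-algebras used in \cite{KT}.) Kac type is equivalent to the antipode being involutive, so it passes to the $\GG_i$. We write $h^i$ and $\lambda_i$ for the Haar state and the GNS representation of $\GG_i$.

\begin{defi}[\cite{KT}]
The family $(\pi_i)_{i\in I}$ is locally injective if, for every finite $F\subseteq\Irred(\GG)$, some $\pi_i$ sends the $u^\alpha$ with $\alpha\in F$ to pairwise inequivalent irreducible corepresentations.
\end{defi}

For $T\in\MM_n(\Pol(\GG))$ let $R_T^{(2)}$ be right multiplication by $T$ on rows in $L^2(\GG)^n$. Taking adjoints shows that its kernel is $L^2(\GG)^n\,p_\lambda(T^*)$. The same applies to $T_i=\pi_i(T)$, so
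\begin{equation}\label{dims}
\dim_{L^\infty(\GG)}\ker R_T^{(2)}=h_n\big(p_\lambda(T^*)\big),\qquad
\dim_{L^\infty(\GG_i)}\ker R_{T_i}^{(2)}=h^i_n\big(p_{\lambda_i\pi_i}(T^*)\big).
\end{equation}

\begin{thm}[{\cite[Theorem 4.3]{KT}}]\label{approx-thm}
Let $\GG$ be coamenable and of Kac type, and let $(\pi_i)_{i\in I}$ be locally injective. Then every $T\in\MM_n(\Pol(\GG))$ satisfies
\[
\dim_{L^\infty(\GG)}\ker R_T^{(2)}=\lim_i\,\dim_{L^\infty(\GG_i)}\ker R_{T_i}^{(2)} .
\]
\end{thm}

\begin{proof}
Let $u$ be a non-trivial irreducible corepresentation. By local injectivity for $\{1,u\}$, some $\pi_i(u)$ has no non-zero invariant vector. Neither has $\pi_j(u)$ for $j\geq i$, because $\pi_i=\pi_{ij}\pi_j$. So $h^j\pi_j$ vanishes on the coefficients of $u$, as does $h$. By linearity, each $x\in\Pol(\GG)$ satisfies $h^i(\pi_i(x))=h(x)$ for all large $i$; this was also observed in \cite{KT}.

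Now take $a$ and $b$ from Theorem \ref{bounds} for the matrix $T^*$. Apply $h_n$ to \eqref{squeeze} with $\sigma=\lambda$, and apply $h_n^i$ to \eqref{squeeze} with $\sigma=\lambda_i\pi_i$. For all large $i$, both dimensions in \eqref{dims} then lie in the interval $[h_n(a),h_n(b)]$, whose length is less than $n\delta$.
\end{proof}

\begin{rem}
The proof in \cite{KT} compares the relative dimension with the Murray--von Neumann dimension by means of the dual discrete quantum group and a trace formula for its Haar weight. It derives an error estimate from additivity of the Murray--von Neumann dimension. It then transports supports, F{\o}lner sets, boundaries and truncated operators to each $\GG_i$, in order to apply that estimate there as well. None of these steps occurs above. The finite dimensional construction is made once, in $\Pol(\GG)$, and the subgroups enter only through the values of their Haar traces on the two matrices $a$ and $b$.
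\end{rem}

\begin{rem}
For the same reason, the approximating objects need not be quantum groups, nor even tracial. Let $(\sigma_i)$ be any net of representations, and let $\varphi^i$ be a state on $\sigma_i(\Pol(\GG))''$ such that $\varphi^i\sigma_i\to h$ pointwise on $\Pol(\GG)$. Put $\varphi^i_n(x)=\sum_j\varphi^i(x_{jj})$. Applying $\varphi^i_n$ to \eqref{squeeze} shows that every cluster point of the bounded net $\varphi^i_n(p_{\sigma_i}(T))$ lies in $[h_n(a),h_n(b)]$. Hence
\[
\lim_i\varphi^i_n\big(p_{\sigma_i}(T)\big)=h_n\big(p_\lambda(T)\big).
\]
For comparison, Kionke \cite{Kio} studies the nullity as a function on the characters of an arbitrary discrete group, where it is in general only upper semicontinuous.
\end{rem}

\end{document}
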